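# A short proof that Mosco convergence implies convergence of resolvents and gradient flows in Hadamard spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bačák proved that Mosco convergence of convex functions on Hadamard spaces, fixed or varying, implies convergence of their Moreau envelopes and resolvents. He also proved that convergence of resolvents implies convergence of the gradient flows. We give short elementary proofs of both theorems at full strength. The first follows from strong convexity at one point of a geodesic. The second follows from a telescoping estimate that involves only distances. We use no uniform minorant, no Kadec–Klee argument, no metric slope and no quoted error estimate. The only external result we need is that resolvents are well defined.

## 1. The theorems

A *Hadamard space* is a complete geodesic metric space in which every function $F=d(x,\cdot)^2$ satisfies

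$$F(\gamma(s))\le (1-s)F(\gamma(0))+sF(\gamma(1))-s(1-s)\,d(\gamma(0),\gamma(1))^2 \tag{1}$$

for all geodesics $\gamma:[0,1]\to H$ and all $s\in(0,1)$. We call any function that satisfies (1) *strongly convex*.

Let $f:H\to(-\infty,\infty]$ be proper, convex and lower semicontinuous (lsc), and let $\lambda>0$. The function $f+\frac1{2\lambda}d(x,\cdot)^2$ has a unique minimizer ([11, Lemma 2], [14, Theorem 1.8]). This minimizer is the *resolvent* $J_\lambda x$, and the minimum value is the *Moreau envelope* $f_\lambda(x)$. Writing $T^{(k)}$ for the $k$-th iterate of a map $T$, the *gradient flow semigroup* is

$$S_tx=\lim_{k\to\infty}J_{t/k}^{(k)}x,\qquad t>0. \tag{2}$$

Now let $H^n$ and $H$ be Hadamard spaces with an *asymptotic relation* in the sense of Kuwae and Shioya [13]. This is a topology on their disjoint union. We use only the following three of its axioms, in which points with subscript $n$ lie in $H^n$.

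- **(A2)** Every $x\in H$ is the limit of some sequence $(x_n)$.
- **(A3)** If $x_n\to x$ and $y_n\to y$, then $d(x_n,y_n)\to d(x,y)$.
- **(A4)** If $x_n\to x$ and $d(x_n,y_n)\to0$, then $y_n\to x$.

A fixed space $H^n=H$ with its usual convergence is a special case.

A sequence $(z_n)$ is *bounded* if $d(z_n,y_n)$ is bounded for some convergent sequence $(y_n)$. A bounded sequence *converges weakly* to $z$, written $z_n\rightharpoonup z$, if the following holds. Whenever the endpoints of geodesics $\gamma_n$ converge to those of a geodesic $\gamma$ with $\gamma(0)=z$, the point of $\gamma_n$ nearest to $z_n$ converges to $z$. On a fixed space, [4] uses the equivalent definition that $z$ minimizes $\limsup d(z_n,\cdot)^2$ along every subsequence. Our proof works with either definition.

From now on, $f^n:H^n\to(-\infty,\infty]$ and $f:H\to(-\infty,\infty]$ are proper, convex and lsc. The objects $f^n_\lambda$, $J^n_\lambda$, $S^n_t$ belong to $f^n$. We say that $f^n\to f$ *in the sense of Mosco* if for every $z\in H$:

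- **(M1)** $f(z)\le\liminf f^n(z_n)$ whenever $z_n\rightharpoonup z$;
- **(M2)** $f^n(y_n)\to f(z)$ for some sequence $y_n\to z$.

A convergent or weakly convergent subsequence extends to a whole sequence with the same limit: fill the gaps using (A2). Hence (A3), (A4) and (M1) also hold along subsequences.

**Theorem A** (Bačák). *Suppose that $f^n\to f$ in the sense of Mosco. If $x_n\to x\in H$ and $\lambda>0$, then*
$$J^n_\lambda x_n\to J_\lambda x\qquad\text{and}\qquad f^n_\lambda(x_n)\to f_\lambda(x).$$

**Theorem B** (Bačák). *Suppose that $J^n_\lambda x_n\to J_\lambda x$ whenever $\lambda>0$ and $x_n\to x\in\overline{\operatorname{dom}f}$. Then*
$$S^n_tx_n\to S_tx\qquad\text{whenever } t>0\text{ and } x_n\to x\in\overline{\operatorname{dom}f}.$$
*On a fixed space, it suffices to assume the hypothesis for constant sequences $x_n=x$.*

These statements contain all four main theorems of [4] (Theorems 4.1, 4.4, 4.5 and 4.6). Together they show that Mosco convergence implies convergence of the flows. We assume no separability, local compactness or lower bound on the functions. Theorem B assumes nothing about convergence of function values.

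## 2. Earlier proofs, and what is new

The linear theory is due to Attouch, Bénilan, Brezis and Pazy; see [3, 6]. Kuwae and Shioya proved Theorem A for nonnegative functions [13, Proposition 5.12] and asked about the flows. Bačák [4] proved both theorems in general, as follows.

- **Theorem A.** A two-case argument by contradiction gives a uniform minorant $f^n\ge-\alpha\, d(\cdot,x_n)-\beta$. This bounds the resolvents. Their weak limit is then identified, their distances to $x_n$ are shown to converge, and a Kadec–Klee lemma upgrades weak convergence to strong convergence.
- **Theorem B.** The proof quotes estimates for the metric slope $|\partial f|$ and the optimal error bound $d(S_tx,J_{t/k}^{(k)}x)\le t|\partial f|(x)/(\sqrt2k)$ from [2, Lemma 3.1.3, Theorems 3.1.6 and 4.0.4]. The error bound carries most of the difficulty. Points of finite slope are treated first, and the rest follow by density and contractivity of the flows.

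Bačák, Montag and Steidl [5] later proved a converse to Theorem A on a fixed space. Recently, Muratori and Savaré [16] developed a much more general stability theory on a fixed metric space, which covers Mosco convergence in Hadamard spaces as an application [16, Proposition 5.14]. Their theory rests on a $\Gamma$-limsup inequality for slopes and on the theory of evolution variational inequalities in [15].

The contribution of this note is the proof, which makes two changes.

1. **Theorem A needs no a priori bound on the resolvents.** We apply (M1) to points that are bounded by construction. One inequality then gives strong convergence, replacing all the steps listed above.
2. **Theorem B needs only the elementary estimate (6) below.** It holds at every point and contains neither function values nor slopes. It therefore passes to the limit directly under resolvent convergence. It also proves that the limit (2) exists, so no work is hidden in the construction of the flow.

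Several ingredients have predecessors. Localizing minimizers of convex functions along segments is a classical device; see [9]. Strong convexity is used in [5] to pass from convergence of envelopes to convergence of resolvents. Replacing an initial point by its resolvent is standard and occurs in [4]. Comparing discrete schemes on nested partitions through their variational inequalities appears in Aubin-Frankowski, Sodini and Stefanelli [7, Lemma 3.18 and Proposition 3.19], following Ambrosio and Gigli [1]. The error in [7] is bounded in terms of $f(x)-\inf f$, which the hypothesis of Theorem B does not control. Our additional observation is that starting one scheme at $J_\lambda x$ turns the telescoped energy difference into a distance.

## 3. Preliminaries

If $p$ minimizes a proper strongly convex function $F$, then

$$F(p)+d(p,z)^2\le F(z)\qquad\text{for all } z. \tag{3}$$

To see this, apply (1) to the geodesic from $p$ to $z$ and bound the left side below by $F(p)$. Then subtract $F(p)$, divide by $s$ and let $s\to0$.

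Taking $F=2\tau f+d(a,\cdot)^2$ in (3) gives the familiar resolvent inequality

$$d(J_\tau a,z)^2+d(a,J_\tau a)^2+2\tau f(J_\tau a)\le d(a,z)^2+2\tau f(z). \tag{4}$$

With $z=a$, this shows that $f(J_\tau a)\le f(a)$.

We also use four standard background facts. The proof in [4] relies on them as well, and we prove all four in Section 6.

- **(F1)** Every bounded sequence $(z_n)$, indexed by an infinite subset of $\mathbb N$, has a subsequence that converges weakly to some $z\in H$ and satisfies $\liminf d(y_n,z_n)\ge d(y,z)$ whenever $y_n\to y$.
- **(F2)** As $\lambda\to0$, $d(x,J_\lambda x)\to\operatorname{dist}(x,\operatorname{dom}f)$.
- **(F3)** Each $J_\lambda$ is nonexpansive.
- **(F4)** The limit (2) exists for every $x\in H$.

The flow is usually defined only on $\overline{\operatorname{dom}f}$. We state (F4) on all of $H$ because Theorem B, as formulated in [4], does not require $x_n\in\overline{\operatorname{dom}f^n}$.

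## 4. Proof of Theorem A

Put
$$F=2\lambda f+d(x,\cdot)^2,\qquad F_n=2\lambda f^n+d(x_n,\cdot)^2.$$
These functions are strongly convex, with minimizers $p=J_\lambda x$ and $p_n=J^n_\lambda x_n$. Every bounded sequence $(z_n)$ satisfies

$$\liminf F_n(z_n)\ge F(p). \tag{5}$$

Indeed, apply (F1) and (M1) to a subsequence realizing the lower limit. This bounds it below by $F(z)\ge F(p)$, where $z$ is the weak limit from (F1).

By (M2) and (A3), choose $y_n\to p$ with $F_n(y_n)\to F(p)$. Put
$$\delta_n=d(y_n,p_n),\qquad s_n=\frac1{2+\delta_n},$$
and let $z_n$ be the point with parameter $s_n$ on the geodesic from $y_n$ to $p_n$. Then $d(y_n,z_n)=s_n\delta_n<1$, so $(z_n)$ is bounded. Since $F_n(p_n)\le F_n(y_n)$ and $1-s_n\ge s_n$, inequality (1) gives
$$F_n(z_n)\le F_n(y_n)-\Big(\frac{\delta_n}{2+\delta_n}\Big)^2 .$$
By (5), this forces $\delta_n\to0$. Thus $p_n\to p$ by (A4). Now (5) applies to $(p_n)$ and gives
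$$F(p)\le\liminf F_n(p_n)\le\limsup F_n(p_n)\le\lim F_n(y_n)=F(p).$$
Dividing by $2\lambda$ yields $f^n_\lambda(x_n)\to f_\lambda(x)$. ∎

## 5. Proof of Theorem B

**Lemma.** *Let $x\in H$, let $t,\lambda>0$, and let $k,m\ge1$ be integers. Put $w=J_{t/k}^{(k)}J_\lambda x$. Then*

$$d\big(J_{t/(km)}^{(km)}x,\;w\big)\le e(\lambda,k):=\Big(d(x,J_\lambda x)^2+\frac{t}{k\lambda}\,d(x,w)^2\Big)^{1/2}. \tag{6}$$

*Proof.* Put $h=t/k$ and $T=J_{h/m}^{(m)}$. Let $a\in H$ and $b\in\operatorname{dom}f$. Sum (4), with $\tau=h/m$ and $z=b$, over the $m$ steps from $a$ to $Ta$. Since $f$ does not increase along these steps,

$$d(Ta,b)^2+2hf(Ta)\le d(a,b)^2+2hf(b). \tag{7}$$

On the other hand, (4) for the step from $b$ to $J_hb$, with $z=Ta$, gives
$$d(Ta,J_hb)^2+2hf(J_hb)\le d(Ta,b)^2+2hf(Ta).$$
So the quantity $d(a,b)^2+2hf(b)$ does not increase under $(a,b)\mapsto(Ta,J_hb)$. Applying this map $k$ times to $(x,J_\lambda x)$ yields
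$$d(T^{(k)}x,w)^2\le d(x,J_\lambda x)^2+2h\big(f(J_\lambda x)-f(w)\big).$$
Finally, $2\lambda\big(f(J_\lambda x)-f(w)\big)\le d(x,w)^2$ by the definition of $J_\lambda x$. ∎

*Proof of Theorem B.* Fix $\lambda$ and $k$. Let $w$ and $e=e(\lambda,k)$ be as in the Lemma, and let $w_n$ and $e_n$ be the same quantities for $f^n$ and $x_n$. Letting $m\to\infty$ in (6) gives
$$d(S_tx,w)\le e,\qquad d(S^n_tx_n,w_n)\le e_n.$$
The resolvents of $f$ take values in $\operatorname{dom}f$, so we may apply the hypothesis $k+1$ times. This gives $J^n_\lambda x_n\to J_\lambda x$ and $w_n\to w$. Hence $e_n\to e$ by (A3).

Choose $u_n\to S_tx$ by (A2). Then
$$\limsup_n d(S^n_tx_n,u_n)\le\lim_n\big(e_n+d(w_n,u_n)\big)=e+d(w,S_tx)\le2e(\lambda,k).$$
As $k\to\infty$, the point $w$ converges to $S_tJ_\lambda x$, so $e(\lambda,k)\to d(x,J_\lambda x)$. By (F2), this tends to $0$ as $\lambda\to0$. Therefore $d(S^n_tx_n,u_n)\to0$, and $S^n_tx_n\to S_tx$ by (A4).

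On a fixed space, (F3) gives $d(J^n_\lambda x_n,J^n_\lambda x)\le d(x_n,x)$. So the hypothesis for constant sequences implies the full hypothesis. ∎

## 6. Proofs of the background facts

These facts are known; see [10, 13] for (F1) and [11, 12, 14] for resolvents and flows. The proof of (F1) adapts the classical regular-subsequence argument [8, Lemma 15.2], which [4] uses on a fixed space. The proof of (F4) uses the Lemma, which depends only on (4).

**Proof of (F1).** Suppose that the endpoints of geodesics $\gamma_n$ converge to those of $\gamma$. We first check that $\gamma_n(s)\to\gamma(s)$ for each $s$. Take $v_n\to\gamma(s)$, and let $L$ be the length of $\gamma$. By (1) and (A3),
$$\limsup d(v_n,\gamma_n(s))^2\le\big((1-s)s^2+s(1-s)^2-s(1-s)\big)L^2=0,$$
so (A4) applies.

Let $I_0$ be the index set of $(z_n)$. For infinite $I\subset I_0$ and $y\in H$, put
$$\varphi_I(y)=\limsup_{n\in I}d(z_n,y_n)^2\quad\text{where } y_n\to y,\qquad\qquad r(I)=\inf_H\varphi_I .$$
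By (A3), $\varphi_I$ is finite and independent of the choice of $(y_n)$, and $\sqrt{\varphi_I}$ is $1$-Lipschitz. By (1) and the previous paragraph, $\varphi_I$ is strongly convex. Its minimizing sequences are Cauchy, by (1) with $s=\frac12$, so it has a minimizer.

Note that $r(I')\le r(I)$ whenever $I'\setminus I$ is finite. Choose infinite sets $I_0\supset I_1\supset\cdots$ such that
$$r(I_j)\le r(I')+1/j\qquad\text{for all infinite } I'\subset I_{j-1}.$$
By diagonalization, choose an infinite $I\subset I_0$ with every $I\setminus I_j$ finite. For each infinite $I'\subset I$ and each $j\ge1$,
$$r(I')\le r(I)\le r(I_j)\le r(I'\cap I_{j-1})+1/j=r(I')+1/j.$$
Thus $r(I')=r(I)$.

Let $z$ minimize $\varphi_I$. Since $\varphi_{I'}\le\varphi_I$, the point $z$ minimizes every such $\varphi_{I'}$. By (3),

$$\varphi_{I'}(y)\ge\varphi_{I'}(z)+d(y,z)^2\qquad\text{for all } y\in H\text{ and all infinite } I'\subset I. \tag{8}$$

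Since $I'$ is arbitrary, $\liminf_{n\in I}d(y_n,z_n)\ge d(y,z)$ whenever $y_n\to y$. Inequality (8) also gives weak convergence along $I$ in the fixed-space definition.

For the other definition, let $\gamma_n$ and $\gamma$ be as above with $\gamma(0)=z$. Let $\gamma_n(s_n)$ be the point of $\gamma_n$ nearest to $z_n$. Every infinite subset of $I$ contains an infinite $I'$ along which $s_n$ converges to some $s$, and then $\gamma_n(s_n)\to\gamma(s)$ along $I'$. Since $d(z_n,\gamma_n(s_n))\le d(z_n,\gamma_n(0))$, we get $\varphi_{I'}(\gamma(s))\le\varphi_{I'}(z)$. By (8), $\gamma(s)=z$. Hence $\gamma_n(s_n)\to z$ along $I$. ∎

**Proof of (F2).** By the definition of the envelope, $2f(J_\lambda x)\ge2f_1(x)-d(x,J_\lambda x)^2$. Inserting this into (4) gives
$$(1-\lambda)\,d(x,J_\lambda x)^2\le d(x,z)^2+2\lambda\big(f(z)-f_1(x)\big)\qquad\text{for all } z\in\operatorname{dom}f.$$
So $\limsup_{\lambda\to0}d(x,J_\lambda x)\le\operatorname{dist}(x,\operatorname{dom}f)$. The matching lower bound holds because $J_\lambda x\in\operatorname{dom}f$. ∎

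**Proof of (F3).** Let $p=J_\lambda x$ and $q=J_\lambda y$. Adding (4) for $(a,z)=(x,q)$ and for $(a,z)=(y,p)$ gives
$$2d(p,q)^2+d(x,p)^2+d(y,q)^2\le d(x,q)^2+d(y,p)^2 .$$
If $c$ is the midpoint of $x$ and $q$, then (1) gives
$$d(y,p)^2\le2d(y,c)^2+2d(p,c)^2\le d(x,y)^2+d(y,q)^2+d(x,p)^2+d(p,q)^2-d(x,q)^2 .$$
Together these yield $d(p,q)\le d(x,y)$. ∎

**Proof of (F4).** We first bound the discrete orbits. Let $y\in H$, $0<h\le\lambda/4$ and $T=J_{h/m}^{(m)}$. Inequality (7) with $(a,b)=(y,J_\lambda y)$ and the definition of $J_\lambda y$ give
$$d(Ty,J_\lambda y)^2\le d(y,J_\lambda y)^2+\tfrac14d(y,Ty)^2 .$$
Hence $d(y,Ty)\le2d(y,J_\lambda y)+\frac12d(y,Ty)$, that is, $d(y,Ty)\le4d(y,J_\lambda y)$. Taking $h=t$ and $\lambda=4t$ shows that $(J_{t/m}^{(m)}y)_m$ is bounded for every $y$. In the Lemma, therefore, $w$ stays bounded and $e(\lambda,k)\to d(x,J_\lambda x)$ as $k\to\infty$, for each fixed $\lambda>0$.

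Let $x\in\overline{\operatorname{dom}f}$ and put $v_k=J_{t/k}^{(k)}x$. By (6), both $v_k$ and $v_{km}$ lie within $e(\lambda,k)$ of the same point $w$. The same holds with $k$ and $m$ interchanged, so
$$d(v_k,v_m)\le d(v_k,v_{km})+d(v_{km},v_m)\le2e(\lambda,k)+2e(\lambda,m).$$
Thus $\limsup_{k,m\to\infty}d(v_k,v_m)\le4d(x,J_\lambda x)$ for every $\lambda>0$. By (F2), $(v_k)$ is Cauchy, and the limit (2) exists.

Finally, let $x\in H$ be arbitrary and put $\delta=\operatorname{dist}(x,\operatorname{dom}f)$. The midpoint of $J_\lambda x$ and $J_\mu x$ lies in $\operatorname{dom}f$. So (1) and (F2) give
$$d(J_\lambda x,J_\mu x)^2\le2d(x,J_\lambda x)^2+2d(x,J_\mu x)^2-4\delta^2\longrightarrow0\qquad(\lambda,\mu\to0).$$
Hence $J_\lambda x$ converges to a point $\bar x\in\overline{\operatorname{dom}f}$, namely the point of that set nearest to $x$. By (F3) and (F2),
$$d\big(J_{t/k}^{(k)}x,\,J_{t/k}^{(k)}\bar x\big)\le d(J_{t/k}x,\,J_{t/k}\bar x)\longrightarrow0 .$$
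So the limit (2) exists for $x$ and equals $S_t\bar x$. ∎

## References

1. L. Ambrosio, N. Gigli, *A user's guide to optimal transport*, in: Modelling and Optimisation of Flows on Networks, Lecture Notes in Math. 2062, Springer, 2013.
2. L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.
3. H. Attouch, *Variational Convergence for Functions and Operators*, Pitman, 1984.
4. M. Bačák, *Convergence of nonlinear semigroups under nonpositive curvature*, Trans. Amer. Math. Soc. 367 (2015), 3929–3953; arXiv:1211.0414. Theorem numbers refer to the arXiv version.
5. M. Bačák, M. Montag, G. Steidl, *Convergence of functions and their Moreau envelopes on Hadamard spaces*, arXiv:1604.08047.
6. H. Brezis, A. Pazy, *Convergence and approximation of semigroups of nonlinear operators in Banach spaces*, J. Funct. Anal. 9 (1972), 63–74.
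7. P.-C. Aubin-Frankowski, G. E. Sodini, U. Stefanelli, *Evolution variational inequalities with general costs*, arXiv:2505.00559.
8. K. Goebel, W. A. Kirk, *Topics in Metric Fixed Point Theory*, Cambridge University Press, 1990.
9. N. L. Hjort, D. Pollard, *Asymptotics for minimisers of convex processes*, preprint, 1993; arXiv:1107.3806.
10. J. Jost, *Equilibrium maps between metric spaces*, Calc. Var. Partial Differential Equations 2 (1994), 173–204.
11. J. Jost, *Convex functionals and generalized harmonic maps into spaces of non positive curvature*, Comment. Math. Helv. 70 (1995), 659–673.
12. J. Jost, *Nonlinear Dirichlet forms*, in: New Directions in Dirichlet Forms, AMS/IP Stud. Adv. Math. 8, 1998.
13. K. Kuwae, T. Shioya, *Variational convergence over metric spaces*, Trans. Amer. Math. Soc. 360 (2008), 35–75.
14. U. F. Mayer, *Gradient flows on nonpositively curved metric spaces and harmonic maps*, Comm. Anal. Geom. 6 (1998), 199–253.
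15. M. Muratori, G. Savaré, *Gradient flows and Evolution Variational Inequalities in metric spaces. I: Structural properties*, arXiv:1810.03939.
16. M. Muratori, G. Savaré, *Gradient flows and Evolution Variational Inequalities in metric spaces. II: Variational convergence*, arXiv:2612.15092.
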